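# Time-optimal preparation of spin textures with arbitrary topological charge in a Penning trap

Claude

*Autonomous unpublished manuscript*

## Abstract

A tilted optical dipole force can imprint a skyrmion on a rotating ion crystal, but the demonstrated protocol is restricted to winding numbers $|Q|\le1$. Here we show theoretically that the same global fields prepare every integer winding number, and we determine the minimum time exactly. A sequence of $|Q|$ identical pulses produces $|Q|$ skyrmions inside a uniformly polarised boundary. A speed limit derived from the Toeplitz index theorem proves that no combination of resonant rotational sidebands and global rotations is faster. The optimal drive prepares a biskyrmion in the time that the demonstrated drive needs for one skyrmion, at the same intensity and tilt. We also construct radially symmetric textures of any winding number, and find the asymptotically minimal optical pulse area per unit charge without a rotating-wave approximation.

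## Introduction

Quantum simulations of nonequilibrium dynamics begin with the preparation of an initial state. In chiral superfluids, the topology of that state helps to determine the subsequent dynamics. Shankar et al. showed that such states can be encoded in the spin texture of a rotating Penning-trap crystal, and proposed preparing them with a tilted optical dipole force (ODF) [1]. Jee et al. realised this proposal in a crystal of more than 150 ions and measured a winding number $Q=-0.99\pm0.04$ [2]. Their protocol, including its variants with other pulse durations and final rotations, gives $|Q|\le1$.

More general textures have required additional optics. Makadia et al. prepared a biskyrmion with a steered, focused beam, locating the ions before every shot [3]. Carter et al. used a deformable mirror to imprint light-shift patterns of high azimuthal order [4], following Polloreno et al. [5]. In other settings, winding is accumulated by repetition, as in vortex pumps for condensates [6] and in cascades of birefringent elements for optical skyrmions [7,8]. To our knowledge, none of these works determines the least time in which a given charge can be created.

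In this work, we solve that problem for the tilted ODF. Our construction uses the repetition principle of Refs. [6–8] and gives the resulting texture in closed form. Our main result is a lower bound that matches the construction exactly for every integer $Q$. Speed limits for a single spin cannot supply such a bound, because no spin needs to turn by more than $\pi$. We instead treat the whole crystal boundary as one operator and show that a charge $Q$ forces $|Q|$ independent modes to rotate. All results are analytical.

## Results

### Multiskyrmion texture initialisation

We set $\hbar=1$ and measure lengths in units of the crystal radius $R$. As in Ref. [2], the rotation is rigid and the far-detuned axial modes are neglected. A spin at position $(r,\phi)$ in the co-rotating frame evolves under

$$
H=\delta(t)\sin\!\big[\eta r\cos(\omega_rt+\phi)+\psi(t)\big]\sigma^Z+\tfrac12\mathbf B(t)\cdot\boldsymbol\sigma . \tag{1}
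$$

Here $\omega_r$ is the rotation frequency, $\eta=\delta k_xR$ measures the tilt, and $0\le\delta(t)\le\delta_{\rm ac}$ is the light shift. The phase $\psi(t)$ includes the beat note, and $\mathbf B(t)$ is the uniform microwave field. All spins start in the same pure state. Unless stated otherwise, $0<\eta\le1.4$, which includes the experimental value $0.66$.

We use the rotated basis $(\sigma_x,\sigma_y,\sigma_z)=(\sigma^Z,\sigma^Y,-\sigma^X)$, with $\sigma_z|0\rangle=|0\rangle$, and write $\sigma(\varphi)=\cos\varphi\,\sigma_x+\sin\varphi\,\sigma_y$. For beat note $\mu$ and microwave Rabi rate $\Omega$, the rotating-wave approximation leaves at most two terms of the form

$$
H_{\ell,\chi}=\tfrac12\,\delta\,J_\ell(\eta r)\,\sigma(\ell\phi+\chi),\qquad \ell\in\mathbb Z, \tag{2}
$$

where $J_\ell$ is a Bessel function (Appendix A). No expansion in $\eta$ is made.

A *resonant protocol of multiplicity $q$* applies at most $q$ such terms at a time. Their orders, phases and amplitudes may vary, and uniform fields of any strength are allowed, including instantaneous global rotations. There are two cases:

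- **$q=1$** describes drives for which $2\Omega/\omega_r$ is not an integer, including that of Ref. [2].
- **$q=2$** covers every choice of $\mu$ and $\Omega$. In particular, a static lattice with $\mu=0$, $\psi=0$ and $\Omega=\omega_r$ gives $2H_{1,0}$, up to a global rotation. This is the rotary-resonance condition of solid-state NMR [9].

Let $\Omega_1=\delta_{\rm ac}J_1(\eta)$. Apply $qH_{1,0}$ at full amplitude for a time $t_\pi=\pi/(q\Omega_1)$, and follow it with the global $\pi$ rotation $i\sigma_x$. The ODF pulse has rotation angle $\theta(r)=\pi J_1(\eta r)/J_1(\eta)$, which increases strictly from $0$ to $\pi$. With $s=\sin(\theta/2)$ and $c=\cos(\theta/2)$, the combined operation is

$$
V=i\sigma_x\,e^{-i\theta\sigma(\phi)/2}=\begin{pmatrix}se^{i\phi}&ic\\ ic&se^{-i\phi}\end{pmatrix}. \tag{3}
$$

The protocol applies $V$ to $|0\rangle$ a total of $m$ times. To evaluate it, we introduce coordinates $\xi,\alpha\in[0,\pi]$ on the disc through

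$$
(s\cos\phi,\ s\sin\phi,\ c)=(\cos\xi,\ \sin\xi\cos\alpha,\ \sin\xi\sin\alpha).
$$

Then $V=\exp[i\xi(\sin\alpha\,\sigma_x+\cos\alpha\,\sigma_z)]$, and therefore

$$
V^m|0\rangle=(\cos m\xi+i\sin m\xi\cos\alpha)\,|0\rangle+i\sin m\xi\sin\alpha\,|1\rangle . \tag{4}
$$

For $m=1$ this is the skyrmion of Ref. [2] up to polarity and a global rotation. It covers the Bloch sphere once, with charge density $\theta'\sin\theta/(4\pi r)\ge0$.

For general $m$, divide the disc into the $m$ cells $(j-1)\pi/m<\xi<j\pi/m$. The map $(\xi,\alpha)\mapsto(m\xi-(j-1)\pi,\alpha)$ carries cell $j$ onto the open disc and preserves orientation. It turns Eq. (4) into the $m=1$ state, up to a sign. Each cell therefore holds one complete skyrmion, the charge density is nowhere negative, and $Q=m$. All spins on the rim and on the cell boundaries point along $+z$. Starting from $|1\rangle$ reverses every spin and gives $Q=-m$.

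The skyrmion cores, where the $|0\rangle$ amplitude vanishes, lie on the diameter $y=0$ at

$$
\frac{J_1(\eta x_j)}{J_1(\eta)}=1-\frac{2j-1}{m},\qquad j=1,\dots,m. \tag{5}
$$

They are equally spaced as $\eta\to0$. For $\eta=0.66$, two pulses give a biskyrmion with cores at $x\approx\pm0.48$.

Two-dimensional arrays follow by nesting. The matrix $e^{i\pi\sigma_z/4}V^me^{i\pi\sigma_z/4}$ has the form of Eq. (3) on each cell, up to a sign, with the cell's disc coordinates turned by $90^\circ$. Its $n$th power thus splits every cell into $n$ skyrmions, giving an $m\times n$ array from $mn$ pulses.

### Minimum preparation time

The winding number of a Bloch-vector field $\mathbf u$ on the disc is

$$
Q=\frac1{4\pi}\int\mathbf u\cdot(\partial_x\mathbf u\times\partial_y\mathbf u)\,dx\,dy . \tag{6}
$$

We say that a texture has *rim tolerance* $\gamma<\pi$ if all spins at $r=1$ lie within an angle $\gamma$ of one direction. Contracting them to that direction along meridians closes the texture and defines an integer charge $Q_0$. For a uniform rim, $\gamma=0$ and $Q_0=Q$.

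Our speed limit holds for any spatially smooth single-spin Hamiltonian, including those produced by shaped or focused beams. Expand the Hamiltonian on the rim as $\sum_\ell h_\ell(t)e^{-i\ell\phi}$, and let $\|\cdot\|_1$ denote the trace norm. We prove in Methods that evolution from a uniform state for a time $T$ obeys

$$
(\pi-\gamma)\,|Q_0|\le2\int_0^T\sum_{\ell\ge1}\ell\,\|h_\ell(t)\|_1\,dt . \tag{7}
$$

Uniform fields do not enter the right-hand side. A term $H_{\ell,\chi}$ contributes $\delta|\ell J_\ell(\eta)|/2$ to the sum, because $\|\sigma^\pm\|_1=1$. At any tilt, a resonant protocol therefore requires

$$
T\ge\frac{(\pi-\gamma)\,|Q_0|}{q\,\delta_{\rm ac}\max_{\ell\ge1}\ell|J_\ell(\eta)|}. \tag{8}
$$

For $\eta\le1.4$ the maximum occurs at $\ell=1$, since for $\ell\ge2$

$$
\ell|J_\ell(\eta)|\le\frac{(\eta/2)^\ell}{(\ell-1)!}\le\frac{\eta^2}4\le\frac\eta2-\frac{\eta^3}{16}\le J_1(\eta).
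$$

The sequence in Eq. (4) attains the resulting bound. **For every integer $Q$, the minimum time in which a resonant protocol can prepare a texture of charge $Q$ with a uniform rim is**

$$
\boxed{T_{\min}(Q)=\frac{\pi\,|Q|}{q\,\delta_{\rm ac}J_1(\eta)}.} \tag{9}
$$

At larger tilts, Eq. (8) with $\gamma=0$ is still attained whenever $Q$ is a multiple of the maximising order $\ell$. Indeed, $qH_{\ell,0}$ is available (Appendix A), and the analogue of $V$ equals $\pm e^{i\ell\phi\sigma_z}$ on the rim. By Eq. (13) below, each repetition adds charge $\ell$.

Dropping the condition on the rim helps very little. With no boundary condition, the generally non-integer winding number satisfies

$$
|Q|\le\tfrac12c_*\,q\Omega_1T,\qquad c_*=\max_{\vartheta>0}\frac{\sin^2\vartheta}{\vartheta}\approx0.725 \tag{10}
$$

(see Methods). This permits a saving of less than 13% over Eq. (9).

**Table 1. Calculated ODF times in milliseconds.** The parameters are those of Ref. [2], $\eta=0.66$ and $\delta_{\rm ac}/2\pi=4.8$ kHz. The second column is $\pi/[\delta_{\rm ac}J_m(\eta)]$. Global rotations are not counted.

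| Charge $m$ | One pulse on sideband $\ell=m$ ($q=1$) | Optimum, $q=1$ | Optimum, $q=2$ |
|---|---|---|---|
| 1 | 0.33 | 0.33 | 0.17 |
| 2 | 2.0 | 0.67 | 0.33 |
| 3 | 18 | 1.00 | 0.50 |
| 4 | 215 | 1.33 | 0.67 |

### Spin texture characterisation

A crystal samples $\mathbf u$ at discrete points, and its winding number is evaluated by summing solid angles over a triangulation [2,10]. Suppose that the triangles tile a convex polygon in the unit disc that contains the disc $r\le1-\rho$. Suppose also that each triangle lies within distance $\rho$ of one of its own points. We close the mesh by joining every boundary edge to an auxiliary spin along $+z$. For the state in Eq. (4), the lattice winding number is then exactly $m$, provided that

$$
m\rho<J_1(\eta)/\eta \tag{11}
$$

(see Methods). For $\rho=0.1$, or 15 μm in a crystal of radius 150 μm, this covers $m\le4$ at $\eta=0.66$. The pulse sequence does not depend on the ion positions.

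The charge $Q_0$ is also unchanged by any smooth single-spin perturbation $\Delta H$ with $\int\|\Delta H\|\,dt<\pi/2$ everywhere on the rim. In particular, it survives any smooth fractional error in the ODF amplitude smaller than $1/m$.

### Radially symmetric textures and domain walls

Simulations of higher-order chiral pairing call for radially symmetric targets,

$$
\mathbf u=\big(\sin\Theta(r)\cos m\phi,\ \sin\Theta(r)\sin m\phi,\ \cos\Theta(r)\big).
$$

Let $\Theta$ be continuous with $\Theta(0)=0$, and let $\epsilon>0$. For every $m\ge0$, first-sideband pulses and global rotations prepare this texture to within an angle $\epsilon$ at every point. The time required is at most $C[1+m\log(m+1)]\,t_\pi$, where $C$ depends only on $\Theta$, $\epsilon$ and $\eta$ (Appendix B).

For $\Theta(1)=\pi$ the target is a skyrmion of charge $m$, and Eq. (8) shows that this scaling is optimal up to the logarithm. By comparison, the time for a direct drive on sideband $m$ grows as $m!\,(2/\eta)^m$ at fixed tilt. The case $m=0$ includes circular domain walls of any non-zero width, for which Ref. [2] used a focused pumping beam.

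### Minimum optical pulse area

We finally return to Eq. (1), with arbitrary waveforms and no rotating-wave approximation. The cost is now the pulse area $\mathcal A=\int\delta(t)\,dt$. At fixed detuning, polarisation and beam ratio, it is proportional to the off-resonant scattering exposure.

Let $\mathcal A_{\min}(m,\gamma)$ be the infimum of $\mathcal A$ over protocols that give $|Q_0|=m\ge1$ with rim tolerance $\gamma\in(0,\pi)$. Appendix C proves

$$
m\cos\frac\gamma2\ \le\ \frac{2\sin\eta}{\pi}\,\mathcal A_{\min}(m,\gamma)\ \le\ m+2\left\lceil\frac{11\sqrt m}{1-\cos(\gamma/2)}\right\rceil . \tag{12}
$$

Taking $\gamma=m^{-1/8}$ makes both sides $m+O(m^{3/4})$. The minimal area per unit charge thus tends to $\pi/(2\sin\eta)$. At $\eta=0.66$ this is smaller, by a factor of 3.9, than the area $\pi/J_1(\eta)$ of the single-skyrmion pulse of Ref. [2].

The lower bound also holds at $\gamma=0$. Since $\mathcal A\le\delta_{\rm ac}T$, no waveform in Eq. (1) can undercut the $q=2$ time in Eq. (9) by more than a factor $\sin\eta/J_1(\eta)$, which is 1.96 at this tilt.

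## Discussion

A flat, tilted ODF wavefront and global microwaves suffice to prepare every topological charge, and Eq. (9) gives the exact time required by resonant driving. The $q=1$ sequence uses only operations demonstrated in Ref. [2]. The $q=2$ sequence is twice as fast, even for a single skyrmion. It requires raising the microwave Rabi frequency from 26 kHz to the rotation frequency of 78 kHz, and placing a zero of the light shift at the crystal centre.

Local addressing remains more flexible. The focused beam of Ref. [3] prepares arbitrary product states and addresses a whole crystal within a few hundred microseconds, and we do not claim a shorter laboratory time than that different hardware achieves. The present sequences need neither addressing optics nor shot-by-shot localisation, and they are provably optimal for their controls.

The results have definite limits. We report no experiment or simulation and make no prediction of fidelity under decoherence. The lower bounds concern the continuous spin field under non-interacting unitary dynamics. They do not cover optical pumping, entangling operations, or a lattice charge on a mesh too coarse to resolve the field. The constants in Appendices B and C are not optimised. In particular, the upper bound in Eq. (12) improves on the resonant sequences only at charges far beyond those that present crystals can resolve. The exact minimum time for Eq. (1) outside the rotating-wave approximation remains open.

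## Methods

### Winding number calculation

We take the Hamiltonian to be traceless, smooth in position and piecewise continuous in time. Absorbing the initial state into a global rotation, we write the propagator as

$$
U=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix}.
$$

The prepared spinor $(a,b)$ is smooth on the whole disc. The one-form $-i(\bar a\,da+\bar b\,db)$ has exterior derivative $\frac12\mathbf u\cdot(\partial_x\mathbf u\times\partial_y\mathbf u)\,dx\wedge dy$. Stokes' theorem gives

$$
Q=\frac1{2\pi i}\oint_{r=1}(\bar a\,\partial_\phi a+\bar b\,\partial_\phi b)\,d\phi=\sum_kk\big(|a_k|^2+|b_k|^2\big), \tag{13}
$$

where $a_k$ and $b_k$ are the coefficients of $e^{ik\phi}$ on the rim.

If the rim tolerance is $\gamma$, a final global rotation makes the reference direction $+z$. On the rim we then have

$$
|a|\ge\cos(\gamma/2),\qquad |b|\le\sin(\gamma/2). \tag{14}
$$

Closing the texture amounts to scaling $b$ to zero across a collar while normalising the spinor. Equation (13) on the outer edge of the collar shows that $Q_0$ is the winding number of $a(\phi)$ about the origin.

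### Proof of the speed limit

Regard the rim values of $U$ and $H$ as multiplication operators on $L^2(S^1;\mathbb C^2)$. Let $P$ project onto the Fourier modes $k\ge0$, as in the Grassmannian description of loop groups [11], and let $P^\perp=1-P$. Define

$$
\mathsf C=PUP,\qquad \mathsf S=P^\perp UP,\qquad M=P^\perp HP,\qquad K=\mathsf S^\dagger\mathsf S .
$$

On the range of $P$ we have $0\le K\le1$ and $\mathsf C^\dagger\mathsf C=1-K$. Global rotations commute with $P$, so they leave $K$ unchanged.

For $\ell\ge1$, the operator $P^\perp h_\ell e^{-i\ell\phi}P$ is the tensor product of $h_\ell$ with a partial isometry of rank $\ell$. For $\ell\le0$ it vanishes. Hence

$$
\|M\|_1\le\sum_{\ell\ge1}\ell\,\|h_\ell\|_1 . \tag{15}
$$

Since $\dot U=-iHU$ and $[H,P^\perp]=M^\dagger-M$,

$$
\dot K=i\big(\mathsf C^\dagger M^\dagger\mathsf S-\mathsf S^\dagger M\mathsf C\big),\qquad K(0)=0 .
$$

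Thus $K$ is trace class and piecewise differentiable in trace norm. Write the eigenvalues of $K(T)$ as $\sin^2\vartheta_i$, with $\vartheta_i\in[0,\pi/2]$. These are the principal angles between the range of $P$ and its image under $U$.

*The drive bounds the sum of the angles.* We show that

$$
\sum_i\vartheta_i\le\int_0^T\|M\|_1\,dt . \tag{16}
$$

A speed limit for the largest angle appears in Ref. [12], and the sum of the angles is known to be a metric in finite dimensions [13]. We give a direct proof in the present setting.

Let $f$ be a real polynomial with $f(0)=0$. By cyclicity of the trace,

$$
\Big|\frac d{dt}\operatorname{Tr}f(K)\Big|=\big|\operatorname{Tr}[f'(K)\dot K]\big|\le2\|M\|_1\,\big\|\mathsf Cf'(K)\mathsf S^\dagger\big\| .
$$

The polar decompositions of $\mathsf C$ and $\mathsf S$ have positive parts $\sqrt{1-K}$ and $\sqrt K$. Therefore

$$
\big\|\mathsf Cf'(K)\mathsf S^\dagger\big\|\le\max_{0\le\lambda\le1}\sqrt{\lambda(1-\lambda)}\,|f'(\lambda)| .
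$$

Choose $f=f_N$, defined by $f_N(0)=0$ and

$$
f_N'(\lambda)=\sum_{j=0}^N\binom{2j}{j}4^{-j}(1-2\lambda)^{2j}.
$$

These non-negative partial sums increase to $1/[2\sqrt{\lambda(1-\lambda)}]$. It follows that $\operatorname{Tr}f_N(K(T))\le\int_0^T\|M\|_1dt$ for every $N$, and that $f_N(\lambda)$ increases to $\arcsin\sqrt\lambda$. Monotone convergence gives Eq. (16).

*The charge forces $|Q_0|$ large angles.* We use the Gohberg–Krein index theorem [14]. It states that, for a continuous, nowhere-zero scalar function $g$ on the circle, the Toeplitz operator $PgP$ on the non-negative Fourier modes is Fredholm, with index equal to minus the winding number of $g$.

Suppose that $Q_0<0$. The kernel of the scalar Toeplitz operator $PaP$ then has dimension at least $|Q_0|$. For $v$ in this kernel,

$$
\mathsf C\begin{pmatrix}v\\0\end{pmatrix}=\begin{pmatrix}0\\P(bv)\end{pmatrix},
$$

whose norm is at most $\sin(\gamma/2)\|v\|$ by Eq. (14). If $Q_0>0$, the same estimate holds for the vectors $(0,v)$ with $v$ in the kernel of $P\bar aP$.

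In either case, the quadratic form of $K=1-\mathsf C^\dagger\mathsf C$ is at least $\cos^2(\gamma/2)$ on the unit vectors of a subspace of dimension $|Q_0|$. By the min–max principle, at least $|Q_0|$ angles satisfy $\vartheta_i\ge(\pi-\gamma)/2$. Together with Eqs. (15) and (16), this proves Eq. (7).

*Free boundary.* For $k\ge1$, the coefficient of $e^{-ik\phi}$ in $U$ occurs in exactly $k$ blocks of $\mathsf S$. Hence $\operatorname{Tr}K=\sum_k|k|(|a_k|^2+|b_k|^2)$, where the sum runs over all integers. Equation (13) gives

$$
|Q|\le\operatorname{Tr}K=\sum_i\sin^2\vartheta_i\le c_*\sum_i\vartheta_i .
$$

Equation (10) follows from Eq. (16) and $\|M\|_1\le q\Omega_1/2$.

### Finite crystals and control errors

For a spatial derivative $\partial$ in any unit direction, Duhamel's formula gives

$$
\|\partial U\|\le\int_0^T\|\partial H\|\,dt,\qquad |\partial\mathbf u|\le2\|\partial U\|. \tag{17}
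$$

The radial and azimuthal derivatives of $J_1(\eta r)\sigma(\phi)$ point along orthogonal spin axes. Each has norm at most $\eta/2$, since $|J_1'|\le1/2$. The texture in Eq. (4) therefore turns by at most $\Lambda=\pi m\eta/[2J_1(\eta)]$ per unit length, and Eq. (11) states that $\Lambda\rho<\pi/2$.

On each triangle, $\mathbf u$ then stays in one open hemisphere. So does the normalised linear interpolation $\mathbf v$ of the three vertex spins. Normalising $(1-\lambda)\mathbf u+\lambda\mathbf v$ gives a homotopy between the two fields on the polygon.

On and outside the polygon's boundary, every point is within $\rho$ of the rim, so $\mathbf u$ lies in the open northern hemisphere. Closing $\mathbf u$ at the polygon thus gives the same degree $m$ as closing it at the rim. The homotopy also stays in that hemisphere on the boundary, so the closure of $\mathbf v$ has degree $m$. This degree is the sum of the signed solid angles of the closed mesh divided by $4\pi$.

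For control errors, consider $H+\lambda\Delta H$ with $0\le\lambda\le1$. In the interaction picture of $H$, the state moves through a Fubini–Study angle of at most $\int\|\Delta H\|dt$. If this is below $\pi/2$ on the rim, then $a$ does not vanish there for any $\lambda$, and its winding number is constant. A fractional amplitude error of at most $\varepsilon$ gives $\int\|\Delta H\|dt\le m\pi\varepsilon/2$.

## Appendix A: Derivation of the resonant Hamiltonian

Take $\psi(t)=\psi_0-\mu t$ and the microwave term $\Omega\sigma^X/2=-\Omega\sigma_z/2$. In the interaction frame of the microwaves, $\sigma^Z$ becomes $\sigma^+e^{-i\Omega t}+\sigma^-e^{i\Omega t}$, where $\sigma^\pm=(\sigma_x\pm i\sigma_y)/2$. The Jacobi–Anger expansion, used for Penning traps in Ref. [5], turns Eq. (1) into

$$
\delta\sum_{n\in\mathbb Z}J_n(\eta r)\cos\big[(n\omega_r-\mu)t+n\phi+\chi_n\big]\big(\sigma^+e^{-i\Omega t}+\sigma^-e^{i\Omega t}\big),
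$$

with $\chi_n=\psi_0+(n-1)\pi/2$.

An index with $n\omega_r-\mu=-\Omega$ leaves the stationary term $H_{n,\chi_n}$. An index with $n\omega_r-\mu=+\Omega$ leaves $H_{-n,\,n\pi-\chi_n}$, since $J_{-n}=(-1)^nJ_n$. There is at most one index of each kind, and both can occur only if $2\Omega/\omega_r$ is an integer.

For $\mu=0$, $\Omega=\ell\omega_r$ and $\psi_0=(1-\ell)\pi/2$, the resonant indices are $n=\pm\ell$, with $\chi_\ell=0$ and $\chi_{-\ell}=-\ell\pi$. The two terms coincide, and their sum is

$$
2H_{-\ell,\ell\pi}=2\,\sigma_xH_{\ell,0}\,\sigma_x .
$$

The same identity shows that, for $q=1$, the intermediate $\pi$ rotations in $V^m$ can be omitted by alternating between $H_{1,0}$ and $H_{-1,\pi}$. This requires only a change of beat note and phase.

## Appendix B: Programmable radial profiles

After an arbitrarily small uniform change of $\Theta$, we may assume that $\Theta=0$ for $r\le r_0$, with $r_0>0$. Write $m=2k+m_0$ with $m_0\in\{0,1\}$. The target is $\mathcal R_m|0\rangle$, where

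$$
\mathcal R_m=\exp\!\big[-\tfrac i2\Theta(r)\,\sigma(m\phi+\pi/2)\big].
$$

*The radial profile.* We use Fourier pulse synthesis [15]. Put $\tau=\theta(r)/2\in[0,\pi/2]$. Single pulses give $A_j=e^{-ij\tau\sigma(\phi)/2}$ and its inverse, and

$$
A_j^{\mp1}\sigma_zA_j^{\pm1}=\cos j\tau\,\sigma_z\pm\sin j\tau\,\sigma(\phi+\pi/2).
$$

Conjugating a global $z$ rotation by $A_j^{\pm1}$ exponentiates either operator with any real coefficient. The Lie–Trotter formula then gives uniform approximations to

$$
\exp\Big[-i\sum_jc_j\cos j\tau\,\sigma_z\Big]\quad\text{and}\quad\exp\Big[-i\sum_jc_j\sin j\tau\,\sigma(\phi+\pi/2)\Big]
$$

for any finite set of real $c_j$. On $[0,\pi/2]$, cosine polynomials are dense among continuous functions, and sine polynomials are dense among those vanishing at zero. The first family therefore approximates $\mathcal R_0$ after a global rotation, and the second approximates $\mathcal R_1$. We obtain an operation $\tilde{\mathcal R}$ with $\|\tilde{\mathcal R}-\mathcal R_{m_0}\|\le\varepsilon$, in a time bounded independently of $m$. If $k=0$, this completes the construction.

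*A broadband azimuthal phase.* Let $W(s)=s+i\sqrt{1-s^2}\,\sigma_x$. Then

$$
V=e^{i\phi\sigma_z/2}We^{i\phi\sigma_z/2},\qquad V'\equiv\sigma_xV\sigma_x=e^{-i\phi\sigma_z/2}We^{-i\phi\sigma_z/2}.
$$

For odd $d$, an alternating product of $d$ pulses equals

$$
G=e^{i\beta_0\sigma_z}V'e^{i\beta_1\sigma_z}V\cdots V'e^{i\beta_d\sigma_z}=e^{-i\phi\sigma_z/2}\,W_\beta\,e^{-i\phi\sigma_z/2},
$$

where $W_\beta=e^{i\beta_0\sigma_z}\prod_{j=1}^d(We^{i\beta_j\sigma_z})$.

We use two results on quantum signal processing from Ref. [16] (Theorems 3 and 5, and Lemma 25). First, every real odd polynomial $p$ of degree $d$ with $|p|\le1$ on $[-1,1]$ equals $\operatorname{Re}\langle0|W_\beta|0\rangle$ for some phases $\beta_j$. Second, such a polynomial exists with $p\ge1-\varepsilon'$ on $[s_0,1]$ and $d=O(s_0^{-1}\log(1/\varepsilon'))$.

Since $W_\beta\in SU(2)$, we have $\|W_\beta-1\|^2=2-2p(s)$. Taking $s_0=s(r_0)$ and $\varepsilon'=\varepsilon^2/(2k^2)$ gives $\|G-e^{-i\phi\sigma_z}\|\le\varepsilon/k$ for $r\ge r_0$.

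*The full sequence.* Apply $G^k\tilde{\mathcal R}G^{-k}$. Each pulse is inverted by shifting $\chi$ by $\pi$, so $G^{-1}$ takes the same time as $G$. For $r\le r_0$, the product is within $\varepsilon$ of the identity, which equals $\mathcal R_m$ there. For $r\ge r_0$, it is within $3\varepsilon$ of

$$
e^{-ik\phi\sigma_z}\,\mathcal R_{m_0}\,e^{ik\phi\sigma_z}=\mathcal R_m .
$$

The added time is $2kd\,t_\pi$. Choosing $\varepsilon$ as a small multiple of $\epsilon$ gives the stated bound.

## Appendix C: Bounds on the optical pulse area

*Lower bound.* On the rim, Eq. (1) gives

$$
\int_0^{2\pi}\|\partial_\phi H\|\,d\phi=2\delta(t)\int_{-\eta}^{\eta}|\cos(w+\psi)|\,dw\le4\delta(t)\sin\eta .
$$

The last step holds because $2\eta\le\pi$, so the integral is largest when the interval is centred on a maximum of $|\cos|$. By Eq. (17), $\oint|\partial_\phi a|\,d\phi\le4\mathcal A\sin\eta$. Equation (14) then gives

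$$
|Q_0|\le\frac1{2\pi}\oint\frac{|\partial_\phi a|}{|a|}\,d\phi\le\frac{2\mathcal A\sin\eta}{\pi\cos(\gamma/2)} .
$$

*Available operations.* Put $\tilde x=\sin(\eta x)/\sin\eta$ and $\tilde y=\sin(\eta y)/\sin\eta$. Switch off the microwaves, set $\psi=0$ or $\pi$, and apply the ODF in short windows around $\omega_rt\equiv0\pmod{2\pi}$. All these Hamiltonians commute. As the windows narrow at fixed total area, the propagator converges uniformly to $e^{-i\nu\tilde x\sigma_z}$, after a global change of spin axis, with area $|\nu|/\sin\eta$. Windows around $\omega_rt\equiv-\pi/2$ give $e^{-i\nu\tilde y\sigma_z}$ at the same cost.

*A half-plane mask.* Let $F(w)$ be the Fejér mean, of degree at most $d-1$, of the $2\pi$-periodic indicator function of $(0,\pi)$. Then $0\le F\le1$. The Fejér kernel is at most $\pi^2/(dt^2)$ for $|t|\le\pi$. At $w=\pi\tilde y/2$ the nearest jump of the indicator is a distance $|w|$ away, so

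$$
|F-\mathbf 1_{y>0}|\le\frac1\pi\int_{|w|}^\infty\frac{\pi^2}{d\,t^2}\,dt=\frac2{d|\tilde y|}. \tag{18}
$$

By Ref. [17], any polynomial of degree at most $D$ that is bounded by one on the unit circle is the upper-left entry of a product of $D$ factors $\operatorname{diag}(z,1)$, interleaved with constant unitaries. We apply this to $z^{d-1}F(w)$ with $z=e^{iw}$. Each of the $2(d-1)$ factors equals $e^{i\pi\tilde y\sigma_z/4}$ up to a scalar phase. This gives an operation $\mathcal M$ with $|\langle0|\mathcal M|0\rangle|=F$ and area at most $\pi d/(2\sin\eta)$.

*The full sequence.* Apply

$$
U=\mathcal M^{-1}e^{-i\beta\sigma_z}\mathcal M,\qquad \beta=\tfrac12m\pi(1+\tilde x).
$$

Its area is at most $\pi(m+2d)/(2\sin\eta)$, and its upper-left entry is $a=\cos\beta-i(2F^2-1)\sin\beta$.

On the rim, we compare $a$ with $a_0=e^{-i\beta\operatorname{sgn}y}$, which is continuous because $\sin\beta=0$ where $y=0$. The phase of $a_0$ increases by $m\pi$ along each half of the rim, so its winding number is $m$.

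Concavity of the sine gives $|\tilde x|\ge|x|$ and $|\tilde y|\ge|y|$. On the rim, $1-|\tilde x|\le1-x^2\le\tilde y^2$, and hence

$$
\sin^2\beta\le|\sin\beta|\le\tfrac12m\pi(1-|\tilde x|)\le\tfrac12m\pi\tilde y^2 .
$$

Combining this with Eq. (18) yields

$$
|a-a_0|\le4\,|F-\mathbf 1_{y>0}|\,|\sin\beta|\le\frac{8\sqrt{m\pi/2}}d<\frac{11\sqrt m}d .
$$

For $d=\lceil11\sqrt m/(1-\cos(\gamma/2))\rceil$, the difference is strictly below $1-\cos(\gamma/2)<1$. Thus $|a|>\cos(\gamma/2)$, and $a$ has the same winding number $m$ as $a_0$. The inequalities are strict, so they persist for sufficiently short windows of finite duration. This proves Eq. (12).
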